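\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dur}{\operatorname{dur}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\peak}{\operatorname{peak}}
\newcommand{\vare}{\varepsilon}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
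\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change}\theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Asymptotic behaviour of avalanches in the stochastic}\\[2mm]
{\bfseries\Large Wilson--Cowan model at a Bogdanov--Takens point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{\textit{2020 Mathematics Subject Classifications\/}: 60J27, 60F17, 60J85, 92B20.}
\footnote{\textit{Key words and phrases\/}: branching with inhibition, neuronal avalanche,
critical exponent, integrated Brownian motion, excursion measure.}

\begin{abstract}
We describe the avalanches of the stochastic Wilson--Cowan model, a network of excitatory and
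inhibitory neurons, at those critical points where its linearization is nilpotent.
For the infinite network we find the exact tail asymptotics of the duration, the size and the peak
of an avalanche, which have orders $t^{-1}$, $s^{-1/4}$ and $k^{-1/3}$, and we show that the mean
activity grows like $t^2$.
The tail asymptotics remain valid in finite networks up to a power of the network size.
They follow from a functional limit theorem whose limit is the excursion measure of a time-changed
integrated Brownian motion.
Our results prove the anomalous avalanche exponents reported by Piuvezam, Marin, Copelli and
Mu\~noz (2023), in particular the size exponent $5/4$ in place of the classical $3/2$.
\end{abstract}

\section{Introduction}

Critical branching processes are the standard models of cascades of activity, or avalanches.
Under a finite variance assumption, the size and the duration of an avalanche have tails of orders
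$s^{-1/2}$ and $t^{-1}$, and the mean activity stays bounded.
In the convention of the physics literature, which refers to densities, the size and duration
exponents are $3/2$ and $2$.
Beggs and Plenz \cite{BP} observed these values in cortical tissue.
Neural networks, however, contain inhibitory cells, and inhibition destroys the branching property.
In this paper we prove that it can also change the exponents, even in a network without spatial structure.
We first review what is known about the model, and then the work on which our proofs draw.

Benayoun et al.\ \cite{BCDW} introduced a Markov chain version of the equations of Wilson and Cowan
\cite{WC}.
Its behaviour near the quiescent state is governed by a $2\times2$ mean matrix with entries of both signs.
For a choice of weights for which the critical eigenvalue is simple, de Candia et al.\ \cite{CSAA}
found the exponents of a branching process.
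Corral L\'opez, Buend\'{\i}a and Mu\~noz \cite{CBM} noticed that the scaling is different when both
eigenvalues vanish, that is, at a Bogdanov--Takens point.

The closest earlier work is that of Piuvezam et al.\ \cite{PMCM}, who studied the whole phase diagram.
At a Bogdanov--Takens point that is also tricritical they reported, on the basis of simulations and
scaling relations, a new universality class: the size exponent is $5/4$, the mean activity grows
like $t^2$, and an avalanche of duration $t$ has mean size of order $t^4$.
We are not aware of a proof of any of these statements.
For a related chain, a Poisson autoregression with inhibition, Costa, Maillard and Muraro \cite{CMM}
determined the stability region rigorously, apart from its boundary.

A Jordan block also occurs in decomposable critical branching processes.
There Barczy, Bezd\'any and Pap \cite{BBP} split the process into a martingale part and its time
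integral and scale the two differently, and we use a decomposition of this kind.
In their setting the martingale part evolves autonomously.
In ours its variance is driven by the integral, and the limit is the solution of
$\dd\cX_t=\cY_t\,\dd t$, $\dd\cY_t=\sigma\sqrt{\cX_t}\,\dd\cW_t$.
Such equations can be reduced to integrated Brownian motion by a time change, see Gomez et al.\ \cite{GLMNS}.

The probability that integrated Brownian motion stays positive up to time $s$ has order $s^{-1/4}$,
see McKean \cite{McK} and Goldman \cite{Gol}, and Sinai \cite{Sin} for the simple random walk.
The corresponding harmonic function and conditioned process are due to Groeneboom, Jongbloed and
Wellner \cite{GJW}, and excursions were studied by Jacob \cite{Jac}.
Denisov and Wachtel \cite{DW} obtained exact asymptotics for integrated random walks, and
B\"ar, Duraj and Wachtel \cite{BDW} proved invariance principles.
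We borrow the scheme of \cite{DW}: correct the Brownian harmonic function, follow the chain until it
is far from the origin, and then pass to the diffusion.
The results of \cite{DW,BDW} do not apply to our chain.
Its increments depend on the state, its noise degenerates at the boundary, and it is not killed there:
it enters a region where the rates are truncated and from which the avalanche may restart.

The plan of the paper is the following.
Section \ref{S_model} defines the model, Section \ref{S_results} states the results, and
Section \ref{S_comp} compares them with the predictions of \cite{PMCM}.
Section \ref{S_prel} contains the decomposition of the chain and the basic estimates.
The theorems are proved in Sections \ref{S_p1}--\ref{S_p3}.
Appendix \ref{A_h} treats the harmonic function, Appendix \ref{A_mom} the moment bounds, and
Appendix \ref{A_known} lists the known results that we use.

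\section{The stochastic Wilson--Cowan model}\label{S_model}

We write $\ZZ_+$ and $\RR_+$ for the non-negative integers and reals, and $u^+$, $u^-$ for the
positive and negative parts of $u$.
The letters $c$ and $C$ stand for positive constants which may change from line to line.
Unless a further dependence is indicated, they and the constants implied by $O(\cdot)$ depend only
on the parameters of the model.

Fix a decay rate $\alpha>0$, weights $w_{EE},w_{EI},w_{IE}>0$ and $w_{II}\geq0$, and external inputs
$\nu_E,\nu_I\geq0$.
When $x$ excitatory and $i$ inhibitory neurons are active, put
\[
 \lambda_E:=(w_{EE}x-w_{EI}i+\nu_E)^+,\qquad \lambda_I:=(w_{IE}x-w_{II}i+\nu_I)^+ .
\]
In the \emph{finite network}, with $N$ neurons of each type, $x$ and $i$ increase by one at rates
\[
 \lambda_E^N:=(N-x)\Phi(\lambda_E/N)\qquad\text{and}\qquad \lambda_I^N:=(N-i)\Phi(\lambda_I/N),
\]
and decrease by one at rates $\alpha x$ and $\alpha i$.
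Here $\Phi:\RR_+\to\RR_+$ satisfies $\Phi(s)=s+O(s^2)$ as $s\downarrow0$.
The choices in \cite{PMCM} and \cite{CBM} are $\Phi(s)=\tanh s$ and $\Phi(s)=s$, and avalanches are
usually studied with $\nu_E=\nu_I=0$.
Letting $N\to\infty$ gives the \emph{infinite network}: the Markov chain $(X_t,I_t)_{t\geq0}$ on
$\ZZ_+^2$ with upward rates $\lambda_E,\lambda_I$ and downward rates $\alpha x,\alpha i$.
It does not explode, as its rates grow linearly.

Both chains are stopped at their first visit to $(0,0)$.
The time $T$ of this visit is the \emph{duration} of the avalanche, and the number $S$ of upward
jumps is its \emph{size}.
Except in Theorem \ref{T_finite} we deal with the infinite network.

Throughout the paper we suppose that the mean matrix
\[
 \begin{bmatrix} w_{EE}-\alpha&-w_{EI}\\ w_{IE}&-w_{II}-\alpha\end{bmatrix}
\]
is nilpotent.
With $a:=w_{II}+\alpha$ and $b:=w_{EI}$, this means that
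\begin{equation}\label{BT}
 w_{EE}=a+\alpha,\qquad w_{IE}=a^2/b .
\end{equation}
Introduce
\[
 \sigma^2:=2\alpha a(a+b),\qquad \kappa:=(3\sigma^2)^{-1/3},\qquad \beta:=\alpha(1+a/b),
\]
and the coordinates
\[
 Y_t:=aX_t-bI_t,\qquad Z_t:=(X_t,Y_t).
\]
The chain $Z$ lives in $\cS:=\{(x,ax-bi):x,i\in\ZZ_+\}$, a subset of the half-plane
$\HH:=\RR_+\times\RR$.
Its law when started from $z\in\cS$ is $\PP_z$, and the law of the finite network in the same
coordinates is $\PP_z^N$.

\section{Convergence of rescaled avalanches}\label{S_results}

For $w=(x,y)\in\HH$ and $r>0$ let
\[
 r\circ w:=(r^3x,r^2y),\qquad \rho(w):=(x^4+y^6)^{1/12},
\]
so that $\rho(r\circ w)=r\rho(w)$.
The limit process $\cZ=(\cX,\cY)$ solves
\begin{equation}\label{SDE}
 \dd\cX_t=\cY_t\,\dd t,\qquad \dd\cY_t=\sigma\sqrt{\cX_t}\,\dd\cW_t
\end{equation}
up to the first positive zero $\zeta$ of $\cX$, where $\cW$ is a standard Wiener process.
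We construct it as follows.
Suppose that $x>0$ or $y>0$.
Let $B$ be a Brownian motion with variance $\sigma^2$ started from $y$, and put
\begin{equation}\label{J}
 J_s:=\frac{x^2}2+\int_0^sB_u\,\dd u,\qquad \Sigma:=\inf\{s>0:J_s=0\}.
\end{equation}
Almost surely $\Sigma<\infty$ and $B_\Sigma<0$ (Appendix \ref{A_known}), so the clock
$t(s):=\int_0^s(2J_u)^{-1/2}\,\dd u$ is finite on $[0,\Sigma]$.
Set $\zeta:=t(\Sigma)$, $\cZ_{t(s)}:=(\sqrt{2J_s},B_s)$ for $s<\Sigma$, and $\cZ_t:=0$ for $t\geq\zeta$.
If $x=0$ and $y\leq0$, set $\zeta:=0$.
This defines a strong Markov process, whose law is denoted by $\bP_w$.
Note that $\int_0^\zeta\cX_t\,\dd t=\Sigma$.

With $\Ai$ the Airy function, put
\begin{equation}\label{h}
 g(u):=\ee^{2u^3/3}\big(u\Ai(u^2)-\Ai'(u^2)\big),\qquad h(x,y):=x^{1/3}g(\kappa yx^{-2/3}).
\end{equation}
The function $h$ is positive for $x>0$, and it extends continuously to $\HH$ by
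$h(0,y)=(\kappa y^+/\pi)^{1/2}$ (Appendix \ref{A_h}).

Let $\AAA$ be the set of pairs $(\ell,f)$, where $\ell\in\RR_+$ and $f:\RR_+\to\RR_+$ is c\`adl\`ag
and vanishes on $[\ell,\infty)$.
Equip it with the metric $d:=|\ell-\ell'|+d_D(f,f')$, where $d_D$ is the Skorokhod metric of
\cite[Section 3.5]{EK}.
Then $\AAA$ is complete and separable, and $d_D(f,f')\leq\sup|f-f'|$.
Write $\bo:=(0,0)$.
A \emph{test function} is a bounded continuous function on $\AAA$ that vanishes near $\bo$.
The functionals $\dur:=\ell$, $\area:=\int f$ and $\peak:=\sup f$ are continuous on $\AAA$.
Finally, for real $n,r>0$, let
\[
 A_n:=\big(T/n,(n^{-3}X_{nt})_{t\geq0}\big),\qquad \cA:=(\zeta,\cX),\qquad
 \Theta_r(\ell,f):=\big(r\ell,r^3f(\cdot/r)\big).
\]
Our first theorem provides the excursion measure of \eqref{SDE}.

\begin{Thm}\label{T_exc}
There is a measure $\Pi$ on $\AAA\setminus\{\bo\}$, finite outside each neighbourhood of $\bo$, such
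that for every test function $F$,
\begin{equation}\label{exc}
 \bE_wF(\cA)=h(w)\Pi(F)+o(\rho(w))\qquad\text{as $w\to0$ in $\HH$.}
\end{equation}
It is carried by the pairs with $f$ continuous and $f(0)=0$, and $\Pi(F\circ\Theta_r)=r\Pi(F)$.
For $u>0$,
\[
 \Pi(\dur>u)=c_1u^{-1},\qquad \Pi(\area>u)=c_2u^{-1/4},\qquad \Pi(\peak>u)=c_3u^{-1/3},
\]
where
\[
 c_1=18\kappa,\qquad c_2=\frac{3\Gamma(1/4)}{2^{3/4}\pi\sqrt{\sigma\kappa}},\qquad
 c_3=\frac{3^{1/3}\Gamma(1/3)^2\Gamma(5/6)}{2\pi\Gamma(7/6)} .
\]
\end{Thm}

\begin{Thm}\label{T_limit}
Suppose \eqref{BT}.
There is a function $V:\cS\to\RR_+$ with $|V-h|\leq C\rho^{1/2}$, and with $V(x,y)>0$ whenever
$x\geq1$, such that for every $z\in\cS$ and every test function $F$,
\begin{equation}\label{limit}
 n\,\EE_zF(A_n)\to V(z)\Pi(F)\qquad\text{as $n\to\infty$.}
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{slave}
 \PP_z\Big(\sup_{t\geq0}\big|I_t-\tfrac abX_t\big|>\delta n^3\Big)
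 +\PP_z\big(|n^{-4}S-\beta\area(A_n)|>\delta\big)=o(1/n).
\end{equation}
\end{Thm}

\begin{Thm}\label{T_exp}
Suppose \eqref{BT}, and start the chain from a state $z$ with at least one active excitatory neuron.
As $t,s,k\to\infty$,
\begin{equation}\label{tails}
 \PP_z(T>t)\sim\frac{c_1V(z)}t,\quad
 \PP_z(S>s)\sim\frac{c_2\beta^{1/4}V(z)}{s^{1/4}},\quad
 \PP_z\Big(\sup_tX_t>k\Big)\sim\frac{c_3V(z)}{k^{1/3}},
\end{equation}
and the law of $A_t$ given $T>t$ converges weakly to $\Pi(\,\cdot\mid\dur>1)$.
Further, for every $\lambda>1$,
\begin{equation}\label{means}
 \EE_z(X_t+I_t)\sim c_4V(z)\,t^2,\qquad \EE_z(S\mid t<T\leq\lambda t)\sim c_5(\lambda)\,t^4,
\end{equation}
where $c_4,c_5(\lambda)\in(0,\infty)$ do not depend on $z$, $\nu_E$ or $\nu_I$.
\end{Thm}

\begin{Thm}\label{T_finite}
Suppose \eqref{BT}, fix $z\in\cS$, and let $n=n(N)\to\infty$ with $n=o(N^{1/5})$.
If $G_N$ are measurable sets of trajectories with $\PP_z(G_N)=O(1/n)$, then
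$\PP_z^N(G_N)=\PP_z(G_N)+o(1/n)$.
In particular, \eqref{tails} and the conditional limit law in Theorem \ref{T_exp} hold for the finite
network when $t,s,k\to\infty$ with $t=o(N^{1/5})$, $s=o(N^{4/5})$ and $k=o(N^{3/5})$.
\end{Thm}

\begin{Rem}
Suppose that $\nu_E>0$ and do not stop the chain at $(0,0)$.
We shall see that $T<\infty$ almost surely from every state, while \eqref{tails} gives an infinite
mean duration after one excitatory activation.
So the quiescent state is null recurrent, however large the inputs are.
For a critical branching process, in contrast, strong enough immigration causes transience.
\end{Rem}

\section{Comparison of Theorem \ref{T_exp} and the predictions of Piuvezam et al.\ \cite{PMCM}}
\label{S_comp}

The following values are taken from \cite[Table I]{PMCM}, in the notation used there.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & directed percolation & Hopf tricritical point\\
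\hline
survival probability $t^{-\delta}$ & $\delta=1$ & $\delta=1$\\
mean activity $t^{\eta}$ & $\eta=0$ & $\eta=2$\\
size density $s^{-\tau}$ & $\tau=3/2$ & $\tau=5/4$\\
duration density $t^{-\tau_t}$ & $\tau_t=2$ & $\tau_t=2$\\
mean size at duration $t$, $t^{\gamma}$ & $\gamma=2$ & $\gamma=4$\\
\hline
\end{tabular}
\end{center}
The point considered in \cite{PMCM} is $\alpha=1$, $w_{EE}=2$, $w_{EI}=w_{IE}=1$, $w_{II}=0$, which
satisfies \eqref{BT}.
Theorem \ref{T_exp} proves all five entries of the last column, the last three in integrated form.
It also explains the value $5/4$.
The clock of the Brownian motion in \eqref{J} measures the size of the avalanche, so $\tau-1$ is the
persistence exponent of integrated Brownian motion.

The Hopf tricritical point has codimension three, but we need only the two conditions \eqref{BT}.
The third condition concerns the saturation of the finite network.
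Thus the same avalanche exponents hold at every Bogdanov--Takens point, including the one in \cite{CBM}.

We do not prove local limit theorems for $S$ and $T$, nor do we describe the cutoff of the power laws
in the finite network.
The factor $V(z)$ is given by \eqref{V} below, but not in closed form.

\section{Preliminaries for the proofs: decompositions and estimates}\label{S_prel}

The chain $Z$ has jumps $\pm(1,a)$ and $\pm(0,b)$.
Each set $\cS\cap\{\rho\leq r\}$ is finite, $\rho\geq c$ on $\cS\setminus\{0\}$, and the jumps of
$\rho(Z)$ are bounded.
For $z=(x,y)\in\cS$ put
\[
 m(z):=(\alpha x+y)^-,\qquad D(z):=a\,m(z)-\big(a\alpha x+(a-\alpha)y\big)^- .
\]
These terms record the truncation of the rates at zero.

\begin{Lem}\label{L_dec}
We have $\alpha m\leq D\leq am$.
At $z\in\cS\setminus\{0\}$, the drift of $X$ is $y+m+O(1)$, the drift of $Y$ is $D+O(1)$, and the
infinitesimal variance of $Y$ is $\sigma^2x+O(1+|y|)$.
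The total jump rate is $O(x+|y|)$, and $\lambda_E+\lambda_I=\beta x+O(1+|y|)$.
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{BT} and $bi=ax-y$,
\[
 \lambda_E=(\alpha x+y+\nu_E)^+,\qquad b\lambda_I=\big(a\alpha x+(a-\alpha)y+b\nu_I\big)^+ .
\]
Removing the inputs changes these by $O(1)$.
The two drifts are $\lambda_E-\alpha x$ and $a(\lambda_E-\alpha x)-b(\lambda_I-\alpha i)$.
Use $u^+=u+u^-$, and note that the linear terms cancel in the second drift.
The variance is $a^2(\lambda_E+\alpha x)+b^2(\lambda_I+\alpha i)$, which has the stated form.
Finally, $a\alpha x+(a-\alpha)y\geq\alpha^2x-(a-\alpha)m$, so its negative part is at most $(a-\alpha)m$.
\proofend

\medskip
Let $L$ be the generator of $Z$, and let $\cL:=y\partial_x+\frac12\sigma^2x\partial_y^2$.
For $q>0$, call $\varphi$ \emph{$q$-homogeneous} if it is smooth on $\HH\setminus\{0\}$, up to the
boundary, and $\varphi(r\circ w)=r^q\varphi(w)$ for all $r>0$ and $w\in\HH$.
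In that case $\partial_x^j\partial_y^k\varphi=O(\rho^{q-3j-2k})$.
By Lemma \ref{L_h}, $h$ is $1$-homogeneous and $\cL h=0$.

\begin{Lem}\label{L_gen}
On $\cS\setminus\{0\}$ we have $|Lh|\leq C/\rho$.
If $\varphi$ is $q$-homogeneous and $\varphi(0,-1)>0$, then
$L\varphi\leq\cL\varphi+C_\varphi\rho^{q-2}$ on $\cS\setminus\{0\}$.
\end{Lem}

\noindent\textbf{Proof.}
We may suppose that $\rho(z)$ is large.
Apply Taylor's formula with a third order remainder to a $q$-homogeneous $\varphi$.
The total rate is $O(\rho^3)$, while $\varphi_{xx}$, $\varphi_{xy}$ and all third derivatives are
$O(\rho^{q-5})$.
So Lemma \ref{L_dec} gives
\[
 L\varphi=\cL\varphi+m\varphi_x+D\varphi_y+O(\rho^{q-2}).
\]
If $m(z)>0$, then $y<0$ and $x<|y|/\alpha$, so the point $\rho(z)^{-1}\circ z$ lies within distance
$C/\rho(z)$ of $(0,-1)$.
All derivatives of $h$ vanish on $\{x=0,\,y<0\}$, by Lemma \ref{L_h}.
Hence $mh_x+Dh_y$ is smaller than any power of $1/\rho$, which proves the first claim.
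In the second case $\varphi_y(0,-1)=-\frac q2\varphi(0,-1)<0$.
Therefore $m\varphi_x+D\varphi_y\leq m(C\rho^{q-3}-c\rho^{q-2})\leq0$ for large $\rho$.
\proofend

\medskip
Put $\tau_r:=\inf\{t:\rho(Z_t)\geq r\}$ and $T_r:=T\wedge\tau_r$.
For the diffusion we use the same symbols, with $\zeta$ in place of $T$.
The next lemma is proved in Appendix \ref{A_mom}.

\begin{Lem}\label{L_apr}
For $z\in\cS\setminus\{0\}$, $r,t>0$, $k\geq1/2$ and every finite stopping time $\theta$,
\begin{gather}
 \EE_z\int_0^T\rho(Z_s)^{-1/2}\dd s\leq C\rho(z)^{1/2},\qquad
 \EE_zh(Z_\theta)\leq h(z)+C\rho(z)^{1/2},\label{e1}\\
 \EE_z\int_0^{T_r}\rho(Z_s)^k\,\dd s\leq Cr^k\rho(z),\label{e2}\\
 \PP_z(\tau_r<\infty)\leq\frac{C\rho(z)}r,\qquad \EE_zT_r^2\leq Cr\rho(z),\qquad
 \PP_z(T>t)\leq\frac{C\rho(z)}t.\label{e3}
\end{gather}
The bounds \eqref{e3} also hold for the diffusion, started from any $w\in\HH$.
\end{Lem}

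Write $X_t=X_0+\int_0^{t\wedge T}(\lambda_E-\alpha X_s)\,\dd s+M_t$, where $M$ is a local martingale.
By Lemma \ref{L_dec}, Doob's inequality and \eqref{e2},
\begin{equation}\label{M}
 |\lambda_E-\alpha x|\leq C\rho^2,\qquad \EE_z\sup_{t\leq T_r}M_t^2\leq Cr^3\rho(z).
\end{equation}

We now show that the beginning of an avalanche can be removed.
For a random time $\theta\leq T$, let $A_n^\theta:=((T-\theta)/n,(n^{-3}X_{\theta+nt})_{t\geq0})$, and
define $\cA^\theta$ likewise.
For $\eta>0$, let $\cF_\eta$ be the class of $1$-Lipschitz functions $F:\AAA\to[-1,1]$ that vanish on
the ball of radius $\eta$ about $\bo$.

\begin{Lem}\label{L_cut}
Let $F\in\cF_\eta$ and $0<\vare\leq1$.
If $\theta\leq T_{\vare n}$, then
\[
 \EE_z|F(A_n)-F(A_n^\theta)|\leq C_\eta\vare^{1/7}\rho(z)/n .
\]
For the diffusion, $\bE_w|F(\cA)|\leq C_\eta\rho(w)$, and
$\bE_w|F(\cA)-F(\cA^\theta)|\leq C_\eta\vare^{1/7}\rho(w)$ if $\theta\leq T_\vare$.
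\end{Lem}

\noindent\textbf{Proof.}
We may suppose that $\vare n\geq\rho(z)\geq c$, since otherwise $\theta=0$.
Put $\delta:=\vare^{1/7}$.
On $\{\tau_{n/\delta}=\infty\}$, the first bound in \eqref{M} gives
\[
 d(A_n,A_n^\theta)\leq C\delta^{-2}T_{\vare n}/n+2n^{-3}\sup_{t\leq T_{n/\delta}}|M_t| .
\]
By \eqref{e3}, \eqref{M} and Chebyshev's inequality,
\[
 \PP_z\big(d(A_n,A_n^\theta)>\delta\big)\leq\frac{C\rho(z)}n\big(\delta+\delta^{-6}\vare+\delta^{-5}n^{-2}\big)
 \leq\frac{C\delta\rho(z)}n .
\]
Both $F(A_n)$ and $F(A_n^\theta)$ vanish unless $\dur(A_n)+\peak(A_n)\geq\eta$, and this event has
probability at most $C_\eta\rho(z)/n$ by \eqref{e3}.
The first claim follows.
For the diffusion the argument is the same, with $n=1$ and $M=0$.
\proofend

\section{Proof of Theorem \ref{T_exc}}\label{S_p1}

It follows from the construction that the law of $\Theta_r\cA$ under $\bP_w$ is the law of $\cA$
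under $\bP_{r\circ w}$, and that $\cZ$ has the corresponding scaling property.
Put
\[
 H:=\inf\{t:\cY_t=0\},\qquad \varsigma_\vare:=\inf\{t:\cY_t=0,\ \cX_t\geq\vare^3\},\qquad
 \rho^*_\vare:=\sup_{t\leq\varsigma_\vare\wedge\zeta}\rho(\cZ_t).
\]
Note that $H\leq\zeta$.
Let $\xi$ be the process $2J$ read at the inverse local time of $B$ at zero.
It is a symmetric stable process of index $1/3$ (Appendix \ref{A_known}).
As $J$ is monotone during each excursion of $B$, the time $\varsigma_\vare\wedge\zeta$ corresponds to
the exit of $\xi$ from $(0,\vare^6)$.
The event $\{\varsigma_\vare<\infty\}$ corresponds to an exit upwards.

\smallskip\noindent\textit{Step 1. Two tail bounds.}
Call a piece of the path of $B$ \emph{$r$-large} if $|B|$ reaches $r^2/2$ on it or if its length is
at least $r^4/2$.
By \eqref{J}, $\rho(\cZ)$ can pass from a value at most $r/2$ to the value $r$ only along an
$r$-large piece.
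The piece that ends at the first zero of $B$ is $r$-large with probability at most $C|y|/r^2$.
Thus
\begin{equation}\label{first}
 \bP_w\Big(\sup_{t\leq H}\rho(\cZ_t)\geq r\Big)\leq C\rho(w)^2/r^2,\qquad r>0 .
\end{equation}
Let $\rho(w)\leq\vare\leq r/2$.
Every excursion of $B$ that begins before the time corresponding to $\varsigma_\vare\wedge\zeta$
begins with $\rho(\cZ)<\vare$.
The It\^o measure of the $r$-large excursions is $C/r^2$.
The mean exit time of $\xi$ from $(0,\vare^6)$ is at most $C\vare^2$, by scaling.
So \eqref{first} and the compensation formula give $\bP_w(\rho_\vare^*\geq r)\leq C\vare^2/r^2$.
Applying this at time $\tau_\vare\leq\varsigma_\vare$ and using \eqref{e3}, we improve the bound to
$C\rho(w)\vare/r^2$.
Integration yields
\begin{equation}\label{second}
 \bE_w\big(\rho_\vare^*;\,\rho_\vare^*\geq\sqrt\vare\,\big)\leq C\sqrt\vare\,\rho(w),
 \qquad \rho(w)\leq\vare\leq1/4 .
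\end{equation}

\smallskip\noindent\textit{Step 2. The law of $\cX_{\varsigma_\vare}$.}
Let $\mu_1$ be the image under $v\mapsto\sqrt v$ of the finite measure
\[
 \frac1{2\pi g(0)}\,v^{-7/6}(v-1)^{-1/6}\,\dd v\qquad\text{on $(1,\infty)$.}
\]
We claim that, in total variation norm,
\begin{equation}\label{TV}
 \big\|\bP_w(\cX_{\varsigma_1}\in\cdot\,,\ \varsigma_1<\infty)-h(w)\mu_1\big\|\leq C\rho(w)^{3/2}.
\end{equation}
First let $w=(x,0)$, so that $\rho(w)=x^{1/3}$ and $h(w)=g(0)x^{1/3}$.
If $x^2\leq1/2$, then formula \eqref{BGR} with $j=x^2$ bounds the left side by $Cx^{1/3}x^2$.
If $x^2>1/2$, then it is at most $1+Cx^{1/3}$.
Both bounds imply \eqref{TV}.
For general $w$, the process $h(\cZ_{t\wedge H})$ is a continuous local martingale, because $\cL h=0$
and $h(\cZ_{\zeta-})=0$.
By \eqref{first} it is uniformly integrable, so $\bE_wh(\cZ_H)=h(w)$.
Also by \eqref{first}, $\bE_w\rho(\cZ_H)^{3/2}\leq C\rho(w)^{3/2}$.
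The strong Markov property at $H$ now proves \eqref{TV}.
By scaling, \eqref{TV} holds for $\varsigma_\vare$ too, with a finite measure $\mu_\vare$ and a
constant $C_\vare$.

\smallskip\noindent\textit{Step 3. Existence of $\Pi$.}
Let $F\in\cF_\eta$ and $Q(w):=\bE_wF(\cA)$, so that $|Q|\leq1\wedge C_\eta\rho$.
Let $\rho(w)\leq\vare\leq1/4$ and $\theta:=\varsigma_\vare\wedge T_{\sqrt\vare}$.
Lemma \ref{L_cut} gives $|Q(w)-\bE_wQ(\cZ_\theta)|\leq C_\eta\vare^{1/14}\rho(w)$.
We have $\theta=\varsigma_\vare\wedge\zeta$ unless $\rho_\vare^*\geq\sqrt\vare$.
So, by \eqref{second}, replacing $\theta$ by $\varsigma_\vare\wedge\zeta$ changes the expectation by
at most $C_\eta\sqrt\vare\rho(w)$.
With $\pi_\vare(F):=\int Q(x,0)\,\mu_\vare(\dd x)$, Step 2 gives
\[
 |Q(w)-h(w)\pi_\vare(F)|\leq C_\eta\vare^{1/14}\rho(w)+C_\vare\rho(w)^{3/2}.
\]
Taking $w=(x,0)$ with $x\downarrow0$, we get
$|\pi_\vare(F)-\pi_{\vare'}(F)|\leq C_\eta(\vare\vee\vare')^{1/14}$.
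Hence $\pi_\vare(F)$ has a limit $\pi(F)$ as $\vare\downarrow0$, and
$Q(w)=h(w)\pi(F)+o(\rho(w))$ uniformly in $F\in\cF_\eta$.

Put $\chi_\eta:=1\wedge(d(\cdot,\bo)-\eta)^+$.
We have shown that the finite measures $\chi_\eta\cdot\bP_{(x,0)}(\cA\in\cdot)/h(x,0)$ satisfy the
Cauchy condition in the bounded Lipschitz metric as $x\downarrow0$.
So they converge weakly.
The limits for different $\eta$ are consistent, and they define a measure $\Pi$ with $\Pi(F)=\pi(F)$.
This gives \eqref{exc} for Lipschitz test functions.
It extends to all test functions by the portmanteau theorem, applied along sequences on which
$h(w)/\rho(w)$ converges.

The set of pairs with $f$ continuous and $f(0)\leq\vare$ is closed, so it carries $\Pi$ for each
$\vare>0$.
The identity $\Pi(F\circ\Theta_r)=r\Pi(F)$ follows from $h(r\circ w)=rh(w)$.
It shows that the three tails are the stated powers of $u$.
In particular they are continuous in $u$, so \eqref{exc} applies to the indicators of $\{\dur>1\}$,
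$\{\area>1\}$ and $\{\peak\geq1\}$.

\smallskip\noindent\textit{Step 4. The constants.}
Under $\bP_{(x,0)}$ with $x<1$, the events $\{\peak(\cA)\geq1\}$ and $\{\varsigma_1<\infty\}$ coincide.
So $c_3$ is the mass of $\mu_1$, namely $\Gamma(1/3)\Gamma(5/6)/(2\pi g(0)\Gamma(7/6))$, where
$g(0)=3^{-1/3}/\Gamma(1/3)$.
Since $\area(\cA)=\Sigma$, the value of $c_2$ follows from \eqref{Gold} and $h(0,y)=(\kappa y/\pi)^{1/2}$.

To find $c_1$, take the function $\varphi$ of Lemma \ref{L_poisson}, and let $w=(x,0)$ with $x\downarrow0$.
It\^o's formula and \eqref{e3} give
\[
 \bE_wT_1=\varphi(w)-\bE_w\big(\varphi(\cZ_{\tau_1});\tau_1<\infty\big)
 =18\kappa\,h(w)\log\frac1{\rho(w)}+O(\rho(w)).
\]
We have $|T_1-\zeta\wedge1|\leq\bone_{\{\tau_1<\infty\}}+T_1^2$, and the right side has mean $O(\rho(w))$.
By \eqref{exc} and scaling, $\bP_w(\zeta>t)=(c_1+o(1))h(w)/t$ as $\rho(w)/t\to0$.
Integrating over $t\in(0,1)$, we get $\bE_w(\zeta\wedge1)=(c_1+o(1))h(w)\log(1/\rho(w))$.
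Thus $c_1=18\kappa$.
\proofend

\section{Proof of Theorem \ref{T_limit}}\label{S_p2}

We begin with avalanches that start far from the origin.

\begin{Lem}\label{L_inv}
Let $n\to\infty$ along a sequence, and let $z_n\in\cS$ satisfy
$n^{-1}\circ z_n\to w=(x,y)\in\HH\setminus\{0\}$.
Then the law of $A_n$ under $\PP_{z_n}$ converges weakly to the law of $\cA$ under $\bP_w$.
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{e3} and \eqref{M}, the variables $T/n$, $n^{-1}\sup\rho(Z)$ and $n^{-2}\sup|M|$ are tight.

\smallskip\noindent\textit{Case 1: $x=0$ and $y<0$.}
We have to show that $A_n\to\bo$ in probability.
In this paragraph $(x,y)$ is a general state with $u:=-y>0$.
For a large constant $K$, put
\[
 \cC:=\{(x,y)\in\cS:u\geq K,\ u^3\geq Kx^2\},\qquad \Lambda(x,y):=\frac xu+\frac2\alpha\log u .
\]
Taylor's formula and Lemma \ref{L_dec} give, on $\cC$,
\[
 L\Lambda=-1+\frac mu+D\Big(\frac x{u^2}-\frac2{\alpha u}\Big)
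 +O\Big(\frac1u+\frac x{u^2}+\frac{x^2}{u^3}\Big).
\]
The error term is $O(1/K)$.
If $m>0$, then $x/u<1/\alpha$ and $D\geq\alpha m$, so the two middle terms have a non-positive sum.
If $m=0$, they vanish.
Fix $K$ so large that $L\Lambda\leq-1/2$ on $\cC$ and $\Lambda\geq0$ within one jump of $\cC$.
For large $n$ we have $z_n\in\cC$, and the exit time $\theta$ from $\cC$ satisfies
$\EE_{z_n}\theta\leq2\Lambda(z_n)=o(n)$.

At time $\theta$ there are two possibilities.
If $u<K$, then $\rho\leq C$, since the previous state was in $\cC$.
Otherwise $u^3<Kx^2$, and then $h\geq g(-\kappa K^{1/3})x^{1/3}\geq c\rho$.
Hence, by \eqref{e1} and $h(z_n)/n\to h(w)=0$,
\[
 \EE_{z_n}\rho(Z_\theta)\leq C\big(1+h(z_n)+\rho(z_n)^{1/2}\big)=o(n).
\]
By the strong Markov property and \eqref{e3}, $(T-\theta)/n\to0$ in probability.
So $T/n\to0$ in probability.
Finally, $\sup X\leq X_0+CT\sup\rho(Z)^2+\sup|M|$ by \eqref{M}, and so $n^{-3}\sup X\to0$ in probability.

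\smallskip\noindent\textit{Case 2: $x>0$ or $y>0$.}
Let $\theta_n:=n^{-1}\inf\{t:\alpha X_t+Y_t\leq0\}\leq T/n$, and put
$(X^n_t,Y^n_t):=n^{-1}\circ Z_{n(t\wedge\theta_n)}$.
Before time $n\theta_n$ we have $m=D=0$.
By Lemma \ref{L_dec}, up to errors that tend to $0$ uniformly in probability,
\[
 X^n_t=x+\int_0^{t\wedge\theta_n}Y^n_s\,\dd s,\qquad Y^n_t=y+M^n_t,\qquad
 \langle M^n\rangle_t=\sigma^2\int_0^{t\wedge\theta_n}X^n_s\,\dd s,
\]
where $M^n$ is a local martingale with jumps $O(n^{-2})$.
Hence $(X^n,Y^n,\theta_n)$ is tight (Appendix \ref{A_known}).
Let $(\bar X,\bar Y,\bar\theta)$ be a limit in law along a subsequence.
The processes $\bar X\geq0$ and $\bar Y$ are continuous, and constant after the finite time $\bar\theta$.
At time $n\theta_n$ we have $0\leq\alpha X\leq-Y$, so $\bar X_{\bar\theta}=0$ and
$\bar Y_{\bar\theta}\leq0$.
In particular $\bar\theta>0$.
Moreover, $\bar X_t=x+\int_0^{t\wedge\bar\theta}\bar Y_s\,\dd s$, and $\bar Y$ is a local martingale
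with quadratic variation $\sigma^2s(t)$, where $s(t):=\int_0^t\bar X_u\,\dd u$.

By the Dambis--Dubins--Schwarz theorem, $\bar Y_t=B_{s(t)}$ for a Brownian motion $B$ as in \eqref{J},
on an extended probability space.
Then
\[
 \bar X_t^2=x^2+2\int_0^t\bar X_u\bar Y_u\,\dd u=2J_{s(t)} .
\]
The process $\bar X$ is positive at small positive times.
Up to its first positive zero $\bar\zeta\leq\bar\theta$, the function $s(t)$ increases strictly and
solves $s'=\sqrt{2J_s}$.
So it is the inverse of the clock $t(s)$, and $s(\bar\zeta)=\Sigma$.
Therefore $\bar\zeta=\zeta$ and $(\bar X,\bar Y)=\cZ$ on $[0,\zeta)$, and $\bar Y_\zeta=B_\Sigma<0$.
Since $\bar X$ cannot become negative, $\bar\theta=\zeta$.

Thus the rescaled avalanche up to time $n\theta_n$ converges in law to $\cA$, and
$n^{-1}\circ Z_{n\theta_n}$ converges in law to $(0,B_\Sigma)$.
By the strong Markov property and Case 1, the rest of the avalanche has rescaled duration and peak
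tending to $0$ in probability.
\proofend

\medskip
We turn to the theorem.
By Lemma \ref{L_gen} and \eqref{e1}, we may define
\begin{equation}\label{V}
 V(z):=h(z)+\EE_z\int_0^TLh(Z_t)\,\dd t=\lim_{r\to\infty}\EE_zh(Z_{T_r}),
\end{equation}
where the second equality follows from Dynkin's formula.
Hence $V\geq0$ and $|V-h|\leq C\rho^{1/2}$.
Since $h\geq c\rho$ on $\{y\geq0\}$, we have $V(z')>0$ for $z'=(x',ax')$ with $x'$ large.
From a state $z$ with $x\geq1$, the chain reaches such a $z'$ with positive probability: all
inhibitory neurons are deactivated, and then excitatory ones are activated.
By \eqref{V}, $V(z)\geq\PP_z(Z\text{ hits }z')V(z')>0$.

Fix $z\ne0$, $F\in\cF_\eta$ and $\vare\in(0,1]$, and write $\tau:=\tau_{\vare n}$.
By Lemma \ref{L_cut} and the strong Markov property,
\[
 \Big|n\,\EE_zF(A_n)-n\,\EE_z\big(\EE_{Z_\tau}F(A_n);\,\tau<\infty\big)\Big|\leq C_\eta\vare^{1/7}\rho(z).
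\]
For large $n$ we have $\vare n\leq\rho(Z_\tau)\leq\vare n+C$ on $\{\tau<\infty\}$.
By Lemma \ref{L_inv} and the compactness of $\{\rho=\vare\}$,
\[
 \limsup_{n\to\infty}\ \sup_{z':\,0\leq\rho(z')-\vare n\leq C}
 \Big|\EE_{z'}F(A_n)-\frac{h(z')}n\Pi(F)\Big|
 \leq\sup_{\rho(w)=\vare}\big|\bE_wF(\cA)-h(w)\Pi(F)\big|=:\Delta(\vare).
\]
Further, $n\PP_z(\tau<\infty)\leq C\rho(z)/\vare$, and $\EE_z(h(Z_\tau);\tau<\infty)\to V(z)$ by \eqref{V}.
Consequently,
\[
 \limsup_{n\to\infty}\big|n\,\EE_zF(A_n)-V(z)\Pi(F)\big|
 \leq C_\eta\rho(z)\big(\vare^{1/7}+\Delta(\vare)/\vare\big).
\]
By Theorem \ref{T_exc}, the right side tends to $0$ as $\vare\downarrow0$.
This proves \eqref{limit} for Lipschitz test functions, and hence for all test functions.

For \eqref{slave}, take $r:=n^{5/4}$, so that $\PP_z(\tau_r<\infty)=o(1/n)$.
On $\{\tau_r=\infty\}$ we have $|aX_t-bI_t|\leq n^{5/2}$ for all $t$, which settles the first term.
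By Lemma \ref{L_dec}, the number $S_t$ of upward jumps up to time $t\leq T$ satisfies
\begin{equation}\label{St}
 S_t=\beta\int_0^tX_s\,\dd s+O\Big(\int_0^t\rho(Z_s)^2\dd s\Big)+M'_t,\qquad
 \langle M'\rangle_t\leq C\int_0^t\rho(Z_s)^3\dd s,
\end{equation}
with a local martingale $M'$.
By \eqref{e2}, at time $T_r$ the error term has mean $O(n^{5/2})$ and $M'$ has second moment
$O(n^{15/4})$.
So each of them exceeds $\delta n^4/2$ in absolute value with probability $o(1/n)$.
\proofend

\section{Proofs of Theorems \ref{T_exp} and \ref{T_finite}}\label{S_p3}

\noindent\textbf{Proof of Theorem \ref{T_exp}.}
By the portmanteau theorem, \eqref{limit} holds for every bounded measurable $F$ that vanishes near
$\bo$ and is continuous $\Pi$-almost everywhere.
Together with Theorem \ref{T_exc} and \eqref{slave}, this gives \eqref{tails}, on choosing $n=t$,
$n=s^{1/4}$ and $n=k^{1/3}$.
It also gives the conditional limit law.

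For \eqref{means} we use Lemma \ref{L_mom}, and constants may now depend on $z$ and $\lambda$.
The functional $f(1)$ vanishes near $\bo$ and is continuous $\Pi$-almost everywhere.
Since $t\,\EE_z(t^{-3}X_t)^2\leq C$ for $t\geq1$, a truncation argument gives
$t^{-2}\EE_zX_t\to V(z)\Pi(f(1))<\infty$.
By scaling, $\Pi(f(u))=u^2\Pi(f(1))$ for all $u>0$.
So $\Pi(f(1))>0$, as otherwise the area would vanish $\Pi$-almost everywhere.
Also $\EE_z|Y_t|=O(t)$.
This proves the first relation, with $c_4=(1+a/b)\Pi(f(1))$.

By \eqref{St} and Lemma \ref{L_mom},
\[
 \EE_z\Big(\Big|S-\beta\int_0^TX_s\,\dd s\Big|;\,T\leq\lambda t\Big)=O(t^2).
\]
By the Cauchy--Schwarz inequality,
\[
 t\,\EE_z\big(\area(A_t)^2;\,T\leq\lambda t\big)\leq\lambda t^{-6}\int_0^{\lambda t}\EE_zX_s^2\,\dd s\leq C .
\]
Truncating again, we get
$t^{-3}\EE_z(S;\,t<T\leq\lambda t)\to\beta V(z)\Pi(\area;\,1<\dur\leq\lambda)$.
The limit is finite, and it is positive by the same scaling argument.
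It remains to divide by $t\,\PP_z(t<T\leq\lambda t)\to c_1V(z)(1-1/\lambda)$.
\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{T_finite}.}
Choose $r=r(N)$ with $r/n\to\infty$ and $r^9/N^2=o(1/n)$, which is possible as $n^{10}=o(N^2)$.
On $\{\rho<r\}$ we have $\lambda_j^N=\lambda_j(1+O(\rho^3/N))$ for $j\in\{E,I\}$, and $r^3/N\to0$.
Stopped at $T_r$, the two chains live on a finite set and have the same possible jumps.
By \eqref{e2}, the relative entropy of the first stopped law $\PP_z$ with respect to the second,
$\PP_z^N$, is
\[
 \EE_z\int_0^{T_r}\sum_{j\in\{E,I\}}\Big(\lambda_j\log\frac{\lambda_j}{\lambda_j^N}-\lambda_j+\lambda_j^N\Big)\dd t
 \leq\frac C{N^2}\,\EE_z\int_0^{T_r}\rho(Z_t)^9\dd t=o(1/n).
\]
Relative entropy dominates the squared Hellinger distance.
Therefore
\[
 \Big(\sqrt{\PP_z^N(G)}-\sqrt{\PP_z(G)}\Big)^2=o(1/n)
\]
uniformly over the events $G$ determined by the stopped path.
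Taking $G=\{\tau_r<\infty\}$ and using \eqref{e3}, we see that this event has probability $o(1/n)$
under both laws.
Taking $G=G_N\cap\{\tau_r=\infty\}$ completes the proof.
\proofend

\appendix
\vspace*{5mm}
\noindent{\bf\Large Appendices}

\section{The harmonic function}\label{A_h}

Up to a constant and the substitution $x\mapsto x^2/2$, $h$ is the harmonic function of \cite{GJW}.
We verify the properties that we need directly.

\begin{Lem}\label{L_h}
The functions $g$ and $g'$ are positive, and $\cL h=0$.
For every $q>0$ the function $h^q$ is $q$-homogeneous, and all its derivatives vanish on
$\{x=0,\,y<0\}$.
For $y>0$ we have $h(0,y)=(\kappa y/\pi)^{1/2}$.
\end{Lem}

\noindent\textbf{Proof.}
The equation $\Ai''(s)=s\Ai(s)$ gives
\begin{equation}\label{ODE}
 g'(u)=\ee^{2u^3/3}\Ai(u^2)>0,\qquad g''-4u^2g'+2ug=0 .
\end{equation}
With $u=\kappa yx^{-2/3}$ and $3\sigma^2\kappa^3=1$, any smooth function $f$ satisfies
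\begin{equation}\label{Lf}
 \cL\big(x^{1/3}f(u)\big)=\frac1{6\kappa}\big(f''-4u^2f'+2uf\big),\qquad x>0 .
\end{equation}
So $\cL h=0$.
Introduce the smooth functions
\[
 R_0(v):=\frac1\pi\int_0^\infty\ee^{-t^2}\cos(vt^3/3)\,\dd t,\qquad
 R_1(v):=\frac{R_0(v)+3vR_0'(v)}4 .
\]
Here $R_0$ is even and $R_0(0)=4R_1(0)=1/(2\sqrt\pi)$.
By \cite[9.5.7]{DLMF}, $\Ai(u^2)=\ee^{-2|u|^3/3}|u|^{-1/2}R_0(v)$ with $v:=|u|^{-3/2}$.
Inserting this into $g=2ug'-g''/(2u)$, we obtain
\begin{equation}\label{gexp}
 g(u)=\begin{cases}
 u^{1/2}\big(2R_0(v)+v^2R_1(v)\big),&u>0,\\
 |u|^{1/2}v^2\ee^{-4/(3v^2)}R_1(v),&u<0 .
 \end{cases}
\end{equation}
In particular $g(-\infty)=0$, so $g>0$.
Since $x^{1/3}|u|^{1/2}=(\kappa|y|)^{1/2}$ and $v=x(\kappa|y|)^{-3/2}$, formula \eqref{gexp} gives
the statements about the boundary $x=0$.
\proofend

\begin{Lem}\label{L_poisson}
There is a smooth function $\varphi$ on $\{x>0\}$ with $\cL\varphi=-1$ and
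$\varphi(x,0)=-6\kappa h(x,0)\log x$.
It is bounded on $\{x>0,\,\rho\leq1\}$ and tends to $0$ at each point $(0,y)$ with $y<0$.
\end{Lem}

\noindent\textbf{Proof.}
Let $p(u):=\ee^{-4u^3/3}g(u)$.
Then $2p$ is the map-Airy probability density of \cite{BFSS}, so $\int_\RR p=1/2$.
Dropping the odd terms, integrating by parts and using \cite[9.11.15]{DLMF}, we find
\[
 \int_\RR ug(u)p(u)\,\dd u=-2\int_\RR u^2\Ai(u^2)\Ai'(u^2)\,\dd u
 =\frac12\int_0^\infty s^{-1/2}\Ai(s)^2\,\dd s=\frac1{12}.
\]
Hence we may define $\psi$ by $\psi(0)=0$ and
\[
 g(u)p(u)\psi'(u)=6\kappa\int_{-\infty}^u(6sg(s)-1)p(s)\,\dd s
 =-6\kappa\int_u^\infty(6sg(s)-1)p(s)\,\dd s .
\]
By \eqref{ODE} and \eqref{Lf}, $\cL(h\psi(u))=(gp\psi')'/(6\kappa p)=6ug-1$.
Also $\cL(h\log x)=yh/x=ug/\kappa$.
So $\varphi:=h\cdot(\psi(u)-6\kappa\log x)$ satisfies $\cL\varphi=-1$.

As $u\to+\infty$, \eqref{gexp} and the second integral give $\psi'(u)=-9\kappa/u+O(u^{-5/2})$.
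Therefore $\psi(u)-6\kappa\log x=-9\kappa\log(\kappa y)+O(1)$.
As $u\to-\infty$, the first integral gives $\psi'=O(|u|/g)$, and hence $g\psi=O(1/|u|)$.
Thus $\varphi$ is bounded on $\{x>0,\,\rho=1\}$ and tends to $0$ at $(0,y)$ for $y<0$.
The bound on $\{\rho\leq1\}$ follows from $\varphi(r\circ w)=r\varphi(w)-18\kappa h(w)\,r\log r$.
\proofend

\section{Moments}\label{A_mom}

\noindent\textbf{Proof of Lemma \ref{L_apr}.}
The function $W_q:=\rho^q(2-xy\rho^{-5})$ is $q$-homogeneous, and $\rho^q\leq W_q\leq3\rho^q$.
On $\{x=0\}$ we have $\cL W_q=-y^2\rho^{q-5}<0$.
For $x>0$,
\[
 \cL h^q=\tfrac12q(q-1)\sigma^2xh^{q-2}h_y^2,\qquad h_y>0 .
\]
Put
\[
 U_1:=\delta W_{1/2}+h^{1/2},\qquad U_2:=\delta W_{3/2}-h^{3/2}.
\]
On the compact arc $\{\rho=1\}$, the terms $\cL W_q$ are negative near the endpoints.
The terms $\cL h^{1/2}$ and $-\cL h^{3/2}$ are non-positive everywhere, and negative away from the endpoints.
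So we can fix $\delta>0$ such that $\cL U_1\leq-c\rho^{-1/2}$ and $\cL U_2\leq-c\rho^{1/2}$ on
$\HH\setminus\{0\}$.
Both functions are positive at $(0,-1)$.
By Lemma \ref{L_gen}, there is a finite set $\cS_0\subset\cS\setminus\{0\}$ such that
\[
 LU_1\leq-c\rho^{-1/2}+C\bone_{\cS_0},\qquad LU_2\leq-c\rho^{1/2}+C\bone_{\cS_0}
 \qquad\text{on $\cS\setminus\{0\}$.}
\]
From each state the origin can be reached by successive deactivations.
Hence the expected time spent in $\cS_0$ is bounded, uniformly in the initial state.
For the same reason $\EE_zT_r<\infty$.

Dynkin's formula for $U_1$ at time $T_r$, with $r\to\infty$, gives the first bound in \eqref{e1}.
The second follows from the first by Fatou's lemma, since $|Lh|\leq C\rho^{-1/2}$.
For the remaining bounds we may suppose that $r>\rho(z)$, so that $h(Z_{T_r})\leq Cr$.
Dynkin's formula for $U_2$ and \eqref{e1} give
\[
 \delta r^{3/2}\PP_z(\tau_r<\infty)+c\,\EE_z\int_0^{T_r}\rho(Z_s)^{1/2}\dd s
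 \leq U_2(z)+C+Cr^{1/2}\EE_zh(Z_{T_r})\leq Cr^{1/2}\rho(z).
\]
This proves \eqref{e2} and the first bound in \eqref{e3}.
By \eqref{e1}, $\EE_zT_r\leq C(r\rho(z))^{1/2}$.
Hence, by the Markov property and \eqref{e2},
\[
 \EE_zT_r^2=2\EE_z\int_0^{T_r}\EE_{Z_s}T_r\,\dd s
 \leq Cr^{1/2}\EE_z\int_0^{T_r}\rho(Z_s)^{1/2}\dd s\leq Cr\rho(z).
\]
Finally, $\PP_z(T>t)\leq\PP_z(\tau_t<\infty)+t^{-2}\EE_zT_t^2$.

The diffusion stays away from the origin before time $\zeta$, and $\cZ_{\zeta-}\ne0$.
So the same argument applies to it, with It\^o's formula in place of Dynkin's, with $\cL h=0$, and
without the set $\cS_0$.
\proofend

\begin{Lem}\label{L_mom}
For $z\in\cS$, $0<k\leq6$ and $t\geq0$, we have $\EE_z\rho(Z_t)^k\leq C_z(1+t)^{k-1}$.
\end{Lem}

\noindent\textbf{Proof.}
Lemma \ref{L_gen} gives $L\rho^6\leq C\rho^5\leq C\rho^6$.
So $u(t):=\EE_z\rho(Z_t)^6$ is locally bounded, by localization and Gronwall's lemma.
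By Dynkin's formula, H\"older's inequality and \eqref{e3},
\[
 u(t)\leq\rho(z)^6+C_z\int_0^tu(s)^{5/6}(1+s)^{-1/6}\dd s=:v(t).
\]
Then $(v^{1/6})'\leq C_z(1+t)^{-1/6}$, and so $u(t)\leq C_z(1+t)^5$.
For $k<6$, use $\EE_z\rho(Z_t)^k\leq u(t)^{k/6}\PP_z(T>t)^{1-k/6}$.
\proofend

\section{Known results used in the proofs}\label{A_known}

\textit{Integrated Brownian motion.}
Let $B$, $J$ and $\Sigma$ be as in \eqref{J}, with $x>0$ or $y>0$.
Almost surely $\Sigma<\infty$, and $(J,B)$ never visits $(0,0)$, so that $B_\Sigma<0$; see \cite{McK}.
If $x=0$, then by \cite{McK,Gol} and scaling,
\begin{equation}\label{Gold}
 \bP_{(0,y)}(\Sigma>1)\sim\frac{3\Gamma(1/4)}{2^{3/4}\pi^{3/2}}\Big(\frac y\sigma\Big)^{1/2}
 \qquad\text{as $y\downarrow0$.}
\end{equation}

\noindent\textit{The stable process.}
Read at the inverse local time of $B$ at zero, the process $J$ is a non-degenerate symmetric stable
process of index $1/3$; see \cite{BY}.
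Started from $j\in(0,1)$, such a process leaves $(0,1)$ by a jump.
By \cite{BGR}, its exit position has the density
\begin{equation}\label{BGR}
 \frac1{2\pi}\Big(\frac{j(1-j)}{v(v-1)}\Big)^{1/6}\frac1{|v-j|},\qquad v\notin[0,1].
\end{equation}

\noindent\textit{Martingales with small jumps.}
Let $M^n$ be local martingales started from $0$, whose jumps are bounded by constants tending to $0$.
Suppose that the sequence $\langle M^n\rangle$ is tight, with continuous limit points.
Then $M^n$ is tight, and in every limit $(M,A)$ of $(M^n,\langle M^n\rangle)$ the process $M$ is a
continuous local martingale with quadratic variation $A$.
This follows from \cite[Theorem VI.4.13 and Proposition IX.1.17]{JS}, the latter applied, after
localization, to $M^n$ and $(M^n)^2-\langle M^n\rangle$.

\noindent\textit{Finite measures.}
On a complete separable metric space, the bounded Lipschitz metric on the finite non-negative Borel
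measures is complete and metrizes weak convergence; see \cite[Chapter 8]{Bog}.

\end{document}
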